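\documentclass[11pt]{amsart}
\usepackage[a4paper,hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\Oscr{\mathscr{O}}
\newcommand\Iscr{\mathscr{I}}
\newcommand\Gscr{\mathscr{G}}
\newcommand\dist{\mathrm{dist}}

\title{Euclidean neighbourhoods by shears and linear interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
{\small
\noindent{\bf Abstract}\hspace*{0.1cm}
We give a short proof of Forstneri\v c's theorem on Euclidean neighbourhoods of a union $K\cup M$, where $K$ is a holomorphically convex compact set and $M$ is a Stein submanifold of a complex manifold $X$. Shears make $M$ proper in $\C^n$, and Cartan's Theorem B extends the resulting map to a neighbourhood. We also show that the original statement is false when $\dim M\ge 2$: the trivialization of $TX|_M$ has to be compatible with the given chart around $K$. We prove the theorem under this necessary condition, in all the original dimensions.

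\smallskip
\noindent{\bf Keywords}\hspace*{0.1cm} Stein manifold, proper holomorphic embedding, polynomial convexity, shear

\smallskip
\noindent{\bf MSC (2020):}\hspace*{0.1cm} 32E10; 32E20; 32E30; 32H02; 32M17
}
\end{quote}

\section{Introduction}

A holomorphic chart around a compact set turns analytic problems on that set into problems in $\C^n$. Forstneri\v c \cite{F22} studied when such a chart can be continued, after a small perturbation, along a whole Stein submanifold so that the submanifold becomes closed in $\C^n$. We give a simpler proof of his main theorem and correct its statement.

\begin{theorem}\label{th:main}
Let $X$ be a complex manifold of dimension $n$, let $M\subset X$ be a locally closed Stein submanifold of dimension $m$ with $n\ge 2m$, and let $K\subset X$ be a compact set such that $K\cap\overline M$ is an $\Oscr(M)$-convex subset of $M$. Let $\Phi_0$ map an open neighbourhood $\Omega_0$ of $K$ biholomorphically onto an open set in $\C^n$, with $\Phi_0(K)$ polynomially convex. Suppose that
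\begin{itemize}
\item[\rm (T)] $TX|_M$ has a continuous trivialization which equals $d\Phi_0$ over $K\cap M$.
\end{itemize}
Then for every $\epsilon>0$ there are a Stein neighbourhood $\Omega$ of $K\cup M$ and a holomorphic immersion $\Phi:\Omega\to\C^n$ with the following properties.
\begin{enumerate}[\rm (a)]
\item $|\Phi-\Phi_0|<\epsilon$ on a neighbourhood of $K$ which does not depend on $\epsilon$.
\item $\Phi|_M$ is proper, and $\Phi(\Omega\setminus K)\subset\C^n\setminus\Phi(K)$.
\item If $n\ge 2m+1$, then $\Phi$ is biholomorphic onto its image, and hence $\Phi(M)$ is a closed complex submanifold of $\C^n$.
\end{enumerate}
Conversely, if immersions $\Phi$ of neighbourhoods of $K\cup M$ satisfying {\rm (a)} exist for all $\epsilon>0$, then {\rm (T)} holds.
\end{theorem}

Here $\Oscr(M)$ is the space of holomorphic functions on $M$, a trivialization is a complex vector bundle isomorphism $TX|_M\to M\times\C^n$, and $|\cdot|$ is the maximum norm. The requirement $K\cap\overline M\subset M$ says that $M$ is closed in some neighbourhood of $K\cup M$. It is implicit in \cite{F22}, and without it $\Phi|_M$ cannot be proper.

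In \cite[Theorem 1.1]{F22} the bundle $TX|_M$ is only assumed to be trivial. \emph{In that form the theorem is false for every $m\ge2$}; see Example \ref{ex:counter}. The proof in \cite[Section 5]{F22} uses (T) tacitly, when an isomorphism of normal bundles is chosen to agree with a given one near $K\cap M$. The condition does appear in the version for other target manifolds, \cite[Theorem 5.2(c)]{F22}. By the last assertion of Theorem \ref{th:main}, it cannot be weakened. If $m\le1$, or if $K\cap M$ is empty or contractible, then (T) follows from the triviality of $TX|_M$, and we recover the statement as printed (see Remark \ref{rem:T}).

As in \cite{F22}, we first pass to a Stein manifold by the following extension of Siu's theorem \cite{Siu}; see \cite[Theorem 2.1]{F05} and \cite[Theorem 3.2.1]{F17}.

\begin{theorem}\label{th:Siu}
Let $M$ be a closed Stein submanifold of a complex manifold $X$. Let $K\subset X$ be a compact set which is holomorphically convex in some Stein neighbourhood, with $K\cap M$ being $\Oscr(M)$-convex. Then $K\cup M$ has a basis of open Stein neighbourhoods in which $K$ is holomorphically convex.
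\end{theorem}

The proof in \cite{F22} then has two substantial parts, and we replace both.

The first is a relative tubular neighbourhood theorem, proved by induction over convex bumps and handles with a nonlinear splitting lemma at each step (see also \cite[Section 9]{F23}). For the target $\C^n$ this is not needed. Whether a map is locally biholomorphic along $M$ depends only on its $1$-jet along $M$, and prescribing that jet while approximating on $K$ is a linear problem. We solve it in Section \ref{sec:jets}.

The second is a theorem of Forstneri\v c and Ritter \cite[Theorem 15]{FRi}, completed for $n=2m$ in \cite{F19}. It rests on the boundary lifting method of \cite{DF} and on another induction over bumps and handles. We need only the following weaker form, which we prove directly.

\begin{theorem}\label{th:proper}
Let $M$ be a Stein manifold of dimension $m$, let $n\ge 2m$, and let $L\subset\C^n$ be a compact polynomially convex set. Let $W\subset M$ be a compact $\Oscr(M)$-convex domain with smooth boundary, and let $f$ be a holomorphic map from a neighbourhood of $W$ to $\C^n$ with $f(bW)\cap L=\varnothing$. For every $\epsilon>0$ there is a proper holomorphic immersion $F:M\to\C^n$, injective if $n\ge 2m+1$, such that $F^{-1}(L)\subset W$ and
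\begin{equation}\label{eq:close}
|F(x)-f(x)|<\epsilon\quad\text{for all $x\in W$ with $f(x)\in L$ or $F(x)\in L$.}
\end{equation}
\end{theorem}

The idea is to push $f(bW)$ far away from $L$ by adding high powers $h^k$ of holomorphic functions to one coordinate. This is out of control only near the slice $\{|h|=1\}$, which has lower dimension and is handled by induction. The details are in Sections \ref{sec:push} and \ref{sec:proper}. A reader who prefers to quote Theorem \ref{th:proper} from \cite{FRi,F19} needs only Sections \ref{sec:jets} and \ref{sec:proof}.

Several devices are borrowed. The use of high powers, and the construction of the last coordinate in Section \ref{sec:proper}, go back to Bishop \cite{Bishop}; see also \cite[Section 5.3]{Hormander}. Shears prescribed along arcs by Mergelyan's theorem occur in \cite{BF,Wold}. The Anders\'en--Lempert theorem with parameters was applied to complements of polynomially convex sets in \cite{Kusakabe,FW}. Lemma \ref{lem:frame} is a relative form of the argument for \cite[Corollary 2.3]{F22}, and Lemma \ref{lem:jet} is a variant of a standard fact (compare \cite[Lemma 5.1]{F05}). We have not found the slicing induction of Section \ref{sec:push} in the literature. No result of \cite{F22} is used.

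\section{First order jets along Stein submanifolds}\label{sec:jets}

In this section $M$ is a closed $m$-dimensional complex submanifold of an $n$-dimensional Stein manifold $X$. We use the Oka--Grauert principle in the following form (\cite{Grauert}, \cite[Theorem 8.3.1]{F17}). A continuous isomorphism between two holomorphic vector bundles on $M$, which is holomorphic near a compact $\Oscr(M)$-convex set $Q$, is a uniform limit over $Q$ of global holomorphic isomorphisms.

\begin{lemma}\label{lem:frame}
Let $n\ge2m$, let $Q\subset M$ be compact and $\Oscr(M)$-convex, and let $f:M\to\C^n$ be a holomorphic immersion. Let $\Theta$ be a continuous trivialization of $TX|_M$ which, near $Q$, is holomorphic and satisfies $\Theta|_{TM}=df$. Then $\Theta$ is a uniform limit over $Q$ of holomorphic trivializations $A$ with $A|_{TM}=df$ on all of $M$.
\end{lemma}

\begin{proof}
The manifold of injective linear maps $\C^m\to\C^n$ is $2(n-m)$-connected, and $2(n-m)\ge\dim_{\mathbb R}M$. Hence $\Theta|_{TM}$ and $df$ are homotopic through injective bundle maps, by a homotopy which is fixed near $Q$. Restriction from $GL_n(\C)$ to that manifold is a fibre bundle, so the homotopy lifts to a homotopy of $\Theta$ fixed near $Q$. We may thus assume that $\Theta|_{TM}=df$ everywhere.

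Since $M$ is Stein, there are holomorphic splittings $TX|_M=TM\oplus N$ and $M\times\C^n=df(TM)\oplus N'$. With respect to them,
\[
\Theta=\begin{pmatrix} df& b\\ 0& a\end{pmatrix},
\]
where $a:N\to N'$ is an isomorphism and $a,b$ are holomorphic near $Q$. Approximate $a$ by the Oka--Grauert principle and $b$ by the Oka--Weil theorem.
\end{proof}

For an open set $U\subset X$, let $J(U)$ consist of the pairs $(f,A)$, where $f:M\cap U\to\C^n$ is holomorphic and $A:TX|_{M\cap U}\to\C^n$ is a holomorphic fibrewise linear map with $A|_{TM}=df$. With locally uniform convergence, $J(U)$ is a Fr\'echet space. For $\phi\in\Oscr(U)^n$ put $j^1\phi=(\phi|_M,d\phi|_M)\in J(U)$.

\begin{lemma}\label{lem:jet}
Let $C\subset X$ be compact and $\Oscr(X)$-convex, let $U$ be an open Stein neighbourhood of $C$, and let $\phi\in\Oscr(U)^n$. If the restrictions of $(f_k,A_k)\in J(X)$ converge to $j^1\phi$ in $J(U)$, then there are $\Phi_k\in\Oscr(X)^n$ such that $j^1\Phi_k=(f_k,A_k)$ and $\Phi_k\to\phi$ uniformly on $C$.
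\end{lemma}

\begin{proof}
Let $\Iscr$ be the ideal sheaf of $M$. Then $J(U)=H^0(U,\Oscr_X/\Iscr^2)^n$, so by Cartan's Theorem B the continuous linear map $j^1:\Oscr(U)^n\to J(U)$ is surjective. By the open mapping theorem there are $\phi_k\to\phi$ in $\Oscr(U)^n$ with $j^1\phi_k=(f_k,A_k)$ on $M\cap U$. Theorem B on $X$ gives $\psi_k\in\Oscr(X)^n$ with $j^1\psi_k=(f_k,A_k)$.

The components of $\phi_k-\psi_k$ are sections of $\Iscr^2$. By Theorems A and B, near $C$ we can write $\phi_k-\psi_k$ as a finite sum $\sum_l s_lg_l$, where $s_l\in H^0(X,\Iscr^2)$ and the $g_l$ are holomorphic maps to $\C^n$. Approximate each $g_l$ on $C$ by $\tilde g_l\in\Oscr(X)^n$ so closely that $\Phi_k=\psi_k+\sum_l s_l\tilde g_l$ is within $1/k$ of $\phi_k$ on $C$.
\end{proof}

Next we show that the triviality of $TX|_M$ cannot replace (T).

\begin{example}\label{ex:counter}
Let $2\le m<n$, $X=\C^n$ and $M=\C^m\times\{0\}$. On $\Omega_0=\{z_1\ne0\}$ consider the biholomorphic map $\Phi_0(z)=(z_1,\dots,z_{n-1},z_1z_n)$, and set
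\[
K=\bigl\{z:\ |z_1|,\dots,|z_{n-1}|\le2,\ \ |z_1z_2-1|\le 1/2,\ \ |z_1z_n|\le1\bigr\}.
\]
On $K$ we have $|z_1|\ge1/4$, so $K$ is a compact subset of $\Omega_0$. The sets $K\cap M$ and
\[
\Phi_0(K)=\bigl\{w:\ |w_1|,\dots,|w_{n-1}|\le2,\ \ |w_1w_2-1|\le 1/2,\ \ |w_n|\le1\bigr\}
\]
are polynomial polyhedra, and $TX|_M$ is trivial. For $n\ge2m$, all hypotheses of \cite[Theorem 1.1]{F22} therefore hold.

The circle $\{(\zeta,1/\zeta,0,\dots,0):|\zeta|=1\}$ lies in $M$ and in the interior of $K$, and $\det d\Phi_0=z_1$ has winding number $1$ along it. Let $\Phi$ be holomorphic near $K\cup M$ and sufficiently close to $\Phi_0$ on $K$. By the Cauchy estimates, $\det d\Phi$ also has winding number $1$ along the circle. Since $M$ is simply connected, $\det d\Phi$ has a zero on $M$. Thus $\Phi$ is not an immersion.
\qed\end{example}

\begin{remark}\label{rem:T}
Given any trivialization $\Theta$ of $TX|_M$, condition (T) says that the map $\tau=d\Phi_0\circ\Theta^{-1}:K\cap M\to GL_n(\C)$ extends continuously to $M$. By the homotopy extension theorem this holds if $\tau$ is null-homotopic, in particular if $K\cap M$ is contractible. It also holds if $m\le1$. Indeed, $\tau$ is then defined on a regular sublevel set, containing $K\cap M$, of a strongly subharmonic Morse exhaustion function. Up to homotopy, $M$ arises from that set by attaching cells of dimension at most $1$, and $GL_n(\C)$ is connected.
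\qed\end{remark}

\section{A pushing lemma for real submanifolds}\label{sec:push}

Let $n\ge2$. We write $\pi_j(z)=(z_1,\dots,z_j)$, with $\pi_0$ constant, and $e_n=(0,\dots,0,1)$. An entire function $u$ on $\C^n$ is a \emph{$j$-coordinate} if $z_1,\dots,z_j,u$ are the first $j+1$ components of a holomorphic automorphism of $\C^n$.

Recall that a compact polynomially convex set has connected complement and a basis of compact polynomially convex neighbourhoods. We also use the Anders\'en--Lempert theorem \cite{AL,FRo} with parameters (\cite{Kutzschebauch}, \cite[Theorem 4.12.3]{F17}), which reads as follows. Let $0\le j\le n-2$, and let $\phi_t:D\to\C^n$ $(0\le t\le1)$ be a smooth isotopy of injective holomorphic maps on an open set $D\subset\C^n$. Assume that $\phi_0$ is the identity, $\pi_j\circ\phi_t=\pi_j$, and every $\phi_t(D)$ is pseudoconvex and Runge. Then $\phi_1$ is a locally uniform limit of automorphisms $\psi$ of $\C^n$ with $\pi_j\circ\psi=\pi_j$. We need it only to move one point.

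\begin{lemma}\label{lem:point}
Let $0\le j\le n-2$, let $L\subset\C^n$ be compact and polynomially convex, and let $p\notin L$. There is a $j$-coordinate $u$ with $|u|<1$ on $L$ and $|u(p)|>1$.
\end{lemma}

\begin{proof}
Choose $R>0$ with $L\subset\{|z|<R\}$. The fibre of $\pi_j$ through $p$ meets $L$ in a polynomially convex set. Hence it contains a smooth path $\gamma:[0,1]\to\C^n\setminus L$ from $p$ to a point where $|z_{j+1}|>R$. Let $L^+$ be a compact polynomially convex neighbourhood of $L$ which misses $\gamma$.

For each $t$, some polynomial maps $L^+$ and a neighbourhood of $\gamma(t)$ into disjoint closed discs. By Kallin's lemma and the compactness of $[0,1]$, there is $r>0$ such that all the sets $L^+\cup\overline B(\gamma(t),r)$ are disjoint unions and are polynomially convex. Their interiors are thus pseudoconvex and Runge. Apply the theorem just quoted to the isotopy which is the identity on the interior of $L^+$ and the translation by $\gamma(t)-p$ on the ball $B(p,r)$. If $\psi$ is a close enough approximation, then $u=\psi_{j+1}/R$ has the required properties.
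\end{proof}

Fix a Stein manifold $M$ and a compact set $W\subset M$. Two maps $f,F:W\to\C^n$ are called \emph{$\epsilon$-close over $L$} if \eqref{eq:close} holds. This relation is symmetric, and it persists when $L$ is made smaller. It is also transitive in the following sense. Suppose that consecutive members of a chain $f^0,\dots,f^N$ are $\delta$-close over a neighbourhood $L^+$ of $L$, and that $N\delta<\dist(L,\C^n\setminus L^+)$. Then $f^0$ and $f^N$ are $N\delta$-close over $L$. Indeed, if one end of the chain $f^0(x),\dots,f^N(x)$ lies in $L$, then by induction the whole chain lies in $L^+$.

\begin{proposition}\label{prop:push}
Let $0\le j\le n-2$, and let $E\subset W$ be a compact smooth submanifold of $M$ without boundary, with $\dim_{\mathbb R}E\le n-j-1$. Let $L\subset\C^n$ be compact and polynomially convex, and let $f:M\to\C^n$ be holomorphic with $f(E)\cap L=\varnothing$. For any $R,\epsilon>0$ there is a holomorphic map $F:M\to\C^n$, $\epsilon$-close to $f$ over $L$, such that
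\[
\pi_j\circ F=\pi_j\circ f\qquad\text{and}\qquad |\pi_{n-1}\circ F|>R\ \text{ on }E.
\]
\end{proposition}

We shall enlarge $L$ by dropping one defining inequality at a time. The next lemma performs one such step.

\begin{lemma}\label{lem:cut}
In the situation of Proposition \ref{prop:push}, assume that $L=L'\cap\{|u|\le1\}$, where $L'$ is compact and polynomially convex and $u$ is a $j$-coordinate. For every $\epsilon>0$ there is a holomorphic map $F:M\to\C^n$, $\epsilon$-close to $f$ over $L$, such that
\[
\pi_j\circ F=\pi_j\circ f,\qquad u\circ F=u\circ f,\qquad F(E)\cap L'=\varnothing.
\]
\end{lemma}

The two statements are proved together by downward induction on $j$. The lemma for $j$ implies the proposition for $j$. The lemma for $j=n-2$ is proved directly, and the lemma for $j<n-2$ follows from the proposition for $j+1$.

\begin{proof}[Proof of Proposition \ref{prop:push}, given Lemma \ref{lem:cut} for the same $j$]
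Increase $R$ so that $L\subset\{|z|<R\}$. By Lemma \ref{lem:point} and compactness there are $j$-coordinates $u_1,\dots,u_N$ such that $\max_l|u_l|<1$ on $L$ and $\max_l|u_l|>1$ on $f(E)$. The compact sets
\[
L_i=\{z:\ |z|\le R,\ \ |u_l(z)|\le1\text{ for all }l>i\},\qquad i=0,\dots,N,
\]
are polynomially convex, and $L_{i-1}=L_i\cap\{|u_i|\le1\}$. Moreover, $L_0$ is a neighbourhood of $L$ disjoint from $f(E)$. Applying the lemma $N$ times, we obtain a map $g$ with $g(E)\cap L_N=\varnothing$, that is, $|g|>R$ on $E$.

Choose $R'\ge R$ with $|g_n|\le R'$ on $E$. Apply the lemma once more, to $g$, with
\[
u=z_n/R,\qquad L'=\{|\pi_{n-1}(z)|\le R,\ |z_n|\le R'\}.
\]
The resulting map $F$ satisfies $F_n=g_n$ and $F(E)\cap L'=\varnothing$, so $|\pi_{n-1}\circ F|>R$ on $E$. Each of the $N+1$ steps preserves the first $j$ components and can be made arbitrarily close over $L_0$. Transitivity completes the proof.
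\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cut}]
Automorphisms are uniformly continuous on compact sets, so we may change coordinates and assume that $u=z_{j+1}$. Choose $R>0$ with $L'\subset\{|z|\le R\}$. On the compact set $E\cap f^{-1}(L')$ we have $|f_{j+1}|>1$. By Sard's theorem there is a regular value $c>1$ of $|f_{j+1}|$ on $E$ such that $|f_{j+1}|>c$ on this set. Put
\[
h=f_{j+1}/c,\qquad E_-=E\cap\{|h|\le1\},\qquad E_0=E\cap\{|h|=1\}.
\]
Then $E_0$ is a compact manifold without boundary of dimension at most $n-j-2$, and for some $\rho<1$ we have
\begin{equation}\label{eq:h}
f(E_-)\cap L'=\varnothing,\qquad |h|\le\rho\ \text{ on }W\cap\{|f_{j+1}|\le1\}.
\end{equation}

\smallskip
\noindent\emph{Case 1: $j<n-2$ or $E_0=\varnothing$.}
Let $L''$ be a compact polynomially convex neighbourhood of $L'$ disjoint from $f(E_-)$, and let $\delta>0$ be smaller than $\epsilon/2$ and $\dist(L',\C^n\setminus L'')$. Proposition \ref{prop:push} for $j+1$, applied to $E_0$ and $L''$, gives a map $g$ which is $\delta$-close to $f$ over $L''$ and satisfies
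\[
\pi_{j+1}\circ g=\pi_{j+1}\circ f,\qquad |\pi_{n-1}\circ g|>R\ \text{ on }E_0.
\]
If $E_0=\varnothing$, take $g=f$. By the choice of $\delta$ we have $g(E_-)\cap L'=\varnothing$. For a large integer $k$ set
\[
F=g+h^ke_n.
\]
Then $\pi_{j+1}\circ F=\pi_{j+1}\circ f$. Choose $\eta>0$ such that $|\pi_{n-1}\circ g|>R$ on the part of $E$ where $1-\eta\le|h|\le1+\eta$. On this part, $F$ avoids $L'$ for every $k$. On $E\cap\{|h|\le1-\eta\}$ we have $F\to g$ uniformly as $k\to\infty$, and on $E\cap\{|h|\ge1+\eta\}$ we have $|F_n|\to\infty$ uniformly. Hence $F(E)\cap L'=\varnothing$ for large $k$.

Finally, let $x\in W$ with $f(x)\in L$ or $F(x)\in L$. Then $|f_{j+1}(x)|\le1$, so $|F(x)-g(x)|\le\rho^k<\delta$ for large $k$. Thus $f(x)$ or $g(x)$ lies in $L''$, and $|F(x)-f(x)|<2\delta<\epsilon$.

\smallskip
\noindent\emph{Case 2: $j=n-2$ and $E_0\ne\varnothing$.}
(This case is needed in Theorem \ref{th:proper} only when $n=2m$.) Now $E$ is a curve crossing $\{|h|=1\}$ transversely at finitely many points $x_1,\dots,x_N$. Add to $h$ a small linear combination of fixed functions $a_l\in\Oscr(M)$, where $a_l(x_i)$ is $1$ for $i=l$ and $0$ otherwise, so that the values $h(x_l)$ become distinct roots of unity. By transversality this does not change $E_0$, and \eqref{eq:h} persists with a slightly larger $\rho<1$. We only consider exponents $k$ with $h(x_l)^k=1$ for all $l$.

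For small $\sigma>0$, the set $E\cap\{e^{-\sigma}\le|h|\le e^{\sigma}\}$ consists of $N$ arcs $s\mapsto x_l(s)$, $|s|\le\sigma$, on which
\[
h(x_l(s))=h(x_l)\,e^{s+\mathrm i\vartheta_l(s)},\qquad |\vartheta_l(s)|\le C|s|
\]
for a constant $C>0$. If $|ks|\le1/C$, then $|k\vartheta_l(s)|\le1$, so $h^k$ has positive real part at $x_l(s)$. Otherwise $|1+h^k|\ge|1-e^{ks}|\ge1-e^{-1/C}$ there. In both cases,
\begin{equation}\label{eq:kappa}
|1+h^k|\ge\kappa:=1-e^{-1/C}\quad\text{on the arcs}.
\end{equation}

Fix $T>(R+1)/\kappa$. The vertical line through $f(x_l)$ meets $L'$ in a polynomially convex set. Hence there is a path $\gamma_l:[0,1]\to\C$ from $0$ to $T-f_n(x_l)$ along which $f(x_l)+\gamma_le_n\notin L'$. Decrease $\sigma$ so that $e^{-\sigma}\ge\rho$, the images of the $N$ arcs under $h$ are disjoint, and
\[
f(x_l(s))+\gamma_l(t)e_n\notin L',\qquad |f_n(x_l(s))-f_n(x_l)|<1/2
\]
for all $l$, $|s|\le\sigma$ and $t\in[0,1]$.

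Let $S\subset\C$ be the union of the disc $\{|\zeta|\le e^{-\sigma}\}$ and the images of the arcs. Its complement is connected. Define a continuous function $q$ on $S$ as follows. It vanishes on the disc. On the $l$-th arc it runs through $\gamma_l$ for $-\sigma\le s\le-\sigma/2$, and it equals $T-f_n(x_l)$ for $s\ge-\sigma/2$. By Mergelyan's theorem there is a polynomial $P$ approximating $q$ on $S$ as closely as we wish. Fix such a $P$ and set
\[
F=f+\bigl(P(h)+Th^k\bigr)e_n.
\]
For large $k$, the map $F$ avoids $L'$ on each of the following three parts of $E$.
\begin{itemize}
\item Where $|h|\le e^{-\sigma/2}$, it is uniformly close to $f+q(h)e_n$, which avoids $L'$.
\item Where $e^{-\sigma/2}\le|h|\le e^{\sigma}$, we have $|F_n-T(1+h^k)|<1$, so $|F_n|>R$ by \eqref{eq:kappa}.
\item Where $|h|\ge e^{\sigma}$, we have $|F_n|\to\infty$ uniformly as $k\to\infty$.
\end{itemize}
Also $\pi_{n-1}\circ F=\pi_{n-1}\circ f$. If $x\in W$ and $f(x)\in L$ or $F(x)\in L$, then $|h(x)|\le\rho$ by \eqref{eq:h}. Hence $|F(x)-f(x)|\le\max_S|P-q|+T\rho^k<\epsilon$.
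\end{proof}

\section{Proof of Theorem \ref{th:proper}}\label{sec:proper}

The case $m=0$ is obvious, so let $m\ge1$. Call a holomorphic map $M\to\C^n$ \emph{good} if it is an immersion, and is also injective in case $n\ge2m+1$. A map is \emph{almost proper} if the preimage of every compact set has compact connected components. We use two classical facts. Good maps form a residual subset of $\Oscr(M)^n$ \cite[Theorem 5.3.6]{Hormander}. Since $n-1\ge m$, almost proper maps form a residual subset of $\Oscr(M)^{n-1}$ (\cite{Bishop}, \cite[Section 2.4]{F17}). By the Kuratowski--Ulam theorem \cite[Theorem 15.1]{Oxtoby}, there is therefore a dense set of almost proper maps $F'\in\Oscr(M)^{n-1}$ for which
\[
\Gscr(F')=\{g\in\Oscr(M):(F',g)\text{ is good}\}
\]
is dense in $\Oscr(M)$.

Choose a compact polynomially convex neighbourhood $L^+$ of $L$ disjoint from $f(bW)$, and $R>0$ with $L^+\subset\{|z|<R\}$. Approximate $f$ on $W$ by a map holomorphic on $M$, and apply Proposition \ref{prop:push} with $j=0$, $E=bW$ and the set $L^+$. This is possible because $\dim_{\mathbb R}bW=2m-1\le n-1$. Then approximate the first $n-1$ components on $W$ by a map $F'$ as above, and call the last component $g_0$. By transitivity, the map $(F',g_0)$ can be made arbitrarily close to $f$ over a fixed smaller neighbourhood $L^\circ\subset L^+$ of $L$, and
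\[
|F'|>R\quad\text{on }bW.
\]
It remains to change the last component.

Put $Y_i=\{|F'|\le R+i\}$ for $i\ge0$. The set $H_0=W\cap Y_0$ is compact and relatively open in $Y_0$. Each $Y_i$ is locally compact and has compact components, so every compact subset of $Y_i$ lies in a compact relatively open subset. We can thus choose compact relatively open sets $H_i\subset Y_i$ with $H_0\subset H_1\subset\cdots$ and $\bigcup_iH_i=M$. Note that $H_i$ lies in the interior of $H_{i+1}$.

Let $Z_i$ be the intersection of $Y_i$ with the $\Oscr(M)$-convex hull of $H_{i+1}$. This is a compact $\Oscr(M)$-convex set in which $H_i$ is open and closed. Given $g_i$, the Oka--Weil theorem provides $g_{i+1}\in\Gscr(F')$ which approximates $g_i$ on $H_i$ and the constant $R+i+1$ on $Z_i\setminus H_i$. If the errors decrease fast enough, the $g_i$ converge to a function $g\in\Oscr(M)$ which is arbitrarily close to $g_0$ on $H_0$ and satisfies $|g|>R+i$ on $Z_i\setminus H_i$ for all $i$. We can also ensure that $F=(F',g)$ is good. Indeed, for $i\ge1$, being good on $H_{i-1}$ is preserved by perturbations of $(F',g_i)$ which are small on $H_i$.

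A point of $H_{i+1}\setminus H_i$ lies either outside $Y_i$ or in $Z_i\setminus H_i$, so $|F|>R+i$ there. Hence $F$ is proper and $F^{-1}(L)\subset H_0\subset W$. Every point of $W$ which $F$ or $(F',g_0)$ maps into $L^\circ$ belongs to $H_0$, so these two maps are arbitrarily close over $L^\circ$. Transitivity gives \eqref{eq:close}. \qed

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

After removing $\overline M\setminus M$ from $X$ and applying Theorem \ref{th:Siu}, we may assume that $X$ is Stein, $M$ is closed, and $K$ is $\Oscr(X)$-convex. Let $\Theta$ be a trivialization as in (T). Near $K\cap M$ it is close to $d\Phi_0$. Patching the two by a cut-off function and shrinking $\Omega_0$, we arrange that $\Theta=d\Phi_0$ over $M\cap\Omega_0$.

Choose a compact, smoothly bounded, $\Oscr(M)$-convex domain $W\subset M\cap\Omega_0$ containing $K\cap M$ in its interior. Since $\Phi_0$ is injective, $\Phi_0(K)$ has a compact polynomially convex neighbourhood $L$ disjoint from $\Phi_0(bW)$. Choose compact $\Oscr(X)$-convex neighbourhoods $K_1\subset K_2\subset K_3\subset\Omega_0$ of $K$, each in the interior of the next, with $\Phi_0(K_3)\subset L$ and $K_3\cap M\subset W$.

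\smallskip
\noindent\emph{The map on $M$.}
Theorem \ref{th:proper} gives proper holomorphic immersions $f_k:M\to\C^n$, injective if $n\ge2m+1$, such that $f_k^{-1}(L)\subset W$ and
\begin{equation}\label{eq:fk}
|f_k-\Phi_0|<1/k\quad\text{on }(K_3\cap M)\cup f_k^{-1}(L).
\end{equation}

\smallskip
\noindent\emph{The differential along $M$.}
Fix a holomorphic splitting $TX|_M=TM\oplus N$. Let $\chi:M\to[0,1]$ be continuous, equal to $1$ near $Q=K_2\cap M$, and supported in the interior of $K_3$. Define $\Theta_k$ to be $\Theta$ on $N$ and $\chi\,df_k+(1-\chi)\Theta$ on $TM$. By \eqref{eq:fk} and the Cauchy estimates, $\Theta_k\to\Theta$ uniformly on the support of $\chi$. For large $k$, therefore, $\Theta_k$ is a trivialization to which Lemma \ref{lem:frame} applies. We obtain holomorphic trivializations $A_k$ of $TX|_M$ with $A_k|_{TM}=df_k$ and $A_k\to d\Phi_0$ uniformly over $Q$.

\smallskip
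\noindent\emph{Extension to $X$.}
Apply Lemma \ref{lem:jet} with $C=K_1$, a Stein neighbourhood $U\subset K_2$ of $K_1$, and $\phi=\Phi_0|_U$. It gives holomorphic maps $\Phi_k:X\to\C^n$ such that
\[
\Phi_k=f_k\ \text{ and }\ d\Phi_k=A_k\ \text{ along }M,\qquad \Phi_k\to\Phi_0\ \text{ uniformly on }K_1.
\]
Fix an open neighbourhood $V$ of $K$ whose closure lies in the interior of $K_1$. For large $k$ the map $\Phi_k$ is an injective immersion on $V$, and $\Phi_k(K)\subset L$. We claim that also
\begin{equation}\label{eq:disjoint}
\Phi_k(M\setminus V)\cap\Phi_k(K)=\varnothing\quad\text{for large }k.
\end{equation}
Indeed, suppose that $f_k(x)=\Phi_k(y)$ with $x\in M\setminus V$ and $y\in K$. Then $x\in f_k^{-1}(L)\subset W$, and \eqref{eq:fk} gives
\[
|\Phi_0(x)-\Phi_0(y)|\le 1/k+\max_K|\Phi_k-\Phi_0|.
\]
For large $k$ this is impossible, because the compact sets $\Phi_0(W\setminus V)$ and $\Phi_0(K)$ are disjoint.

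\smallskip
\noindent\emph{The neighbourhood $\Omega$.}
Take $\Phi=\Phi_k$ with $k$ large. Let $\Omega_1$ be the set of points of $V\cup\Phi^{-1}(\C^n\setminus\Phi(K))$ at which $d\Phi$ is invertible. It is open, and it contains $K\cup M$ by \eqref{eq:disjoint}. On $\Omega_1$ the map $\Phi$ is an immersion. It satisfies (a) on $V$, and it satisfies (b) because $f_k$ is proper and $\Phi|_V$ is injective.

If $n\ge2m+1$, then $\Phi$ is injective on $M$ and on $V$, and hence on $K\cup M$ by \eqref{eq:disjoint}. Being also proper there, it maps $K\cup M$ homeomorphically onto a closed subset of $\C^n$. The inverse is a section of the local homeomorphism $\Phi:\Omega_1\to\C^n$ over this closed set, so it extends to a section over an open neighbourhood \cite[Th\'eor\`eme II.3.3.1]{Godement}. The image of the extension is an open neighbourhood of $K\cup M$ on which $\Phi$ is injective, and we replace $\Omega_1$ by it.

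In both cases, Theorem \ref{th:Siu} gives a Stein neighbourhood $\Omega\subset\Omega_1$ of $K\cup M$. We choose it to contain a fixed compact $\Oscr(X)$-convex neighbourhood $K_0\subset V$ of $K$, by applying that theorem to $K_0$ in place of $K$. For this, run the last three paragraphs with $K_0$ in place of $K$, taking $K_0$ so small that $\Phi_0(K_0)$ lies in the interior of $L$; the arguments are unchanged. Since $\Phi|_V$ is injective, (b) for $K_0$ implies (b) for $K$. This proves (a)--(c).

Conversely, let $\Phi$ be an immersion near $K\cup M$ satisfying (a) with a small $\epsilon$. By the Cauchy estimates, $d\Phi$ is close to $d\Phi_0$ on a fixed neighbourhood of $K\cap M$. Let $\chi$ be a cut-off function on $M$ supported in that neighbourhood and equal to $1$ on $K\cap M$. Then $\chi\,d\Phi_0+(1-\chi)\,d\Phi$ is a trivialization as in (T). \qed

\end{document}
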